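# Sharp uniqueness for the Gross–Pitaevskii hierarchy in Hilbert–Schmidt spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klainerman and Machedon proved uniqueness for the cubic Gross–Pitaevskii hierarchy on $\mathbb R^3$, assuming that a space-time norm of the $k$-th collision term is at most $C^k$. We show that this norm may be weakened by any number $\sigma<2$ of derivatives, and that $C^k$ may be replaced by a tower of exponentials of height almost $k$. Both thresholds are sharp. We also determine when no space-time condition is needed: for $d\le3$, uniqueness holds in the Hilbert–Schmidt Sobolev class of order $s$ on $\mathbb R^d$ if and only if $s>d/3$. The counterexamples are smooth and compactly supported.

## 1. Introduction

Fix $d\ge1$, $0<T<\infty$ and $\lambda=\pm1$. The hierarchy is
$$
\mathcal L\gamma^{(k)}=\lambda B\gamma^{(k+1)}\quad(k\ge1),\qquad \mathcal L=i\partial_t+\Delta_{\mathbf x}-\Delta_{\mathbf x'},\tag{1}
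$$
where $\mathbf x,\mathbf x'\in\mathbb R^{dk}$, $B=\sum_{j=1}^kB_j$, and
$$
B_jf(\mathbf x;\mathbf x')=f(\mathbf x,x_j;\mathbf x',x_j)-f(\mathbf x,x_j';\mathbf x',x_j').
$$
As in [KM], kernels are invariant under permutations of the pairs $(x_j,x_j')$, and no positivity is assumed. Put
$$
R^{(k)}=\prod_{j=1}^k|\nabla_{x_j}||\nabla_{x_j'}|,\qquad S^{(k)}=\prod_{j=1}^k\langle\nabla_{x_j}\rangle\langle\nabla_{x'_j}\rangle,
$$
$$
\|f\|_{\dot{\mathcal H}^1}=\|R^{(k)}f\|_{L^2},\qquad \|f\|_{\mathcal H^s}=\|(S^{(k)})^sf\|_{L^2}.
$$
Homogeneous norms are used only for $d=3$, and only for distributions with locally integrable Fourier transform.

### 1.1. Previous results

**Conditional uniqueness.** Klainerman and Machedon [KM] proved that, for $d=3$, a solution with zero data vanishes if
$$
\int_0^T\|R^{(k)}B_j\gamma^{(k+1)}\|_{L^2}\,dt\le C^k\qquad(1\le j\le k).\tag{KM}
$$
Extensions to other dimensions and to tori, such as [CP1, C, GSS], keep a condition of this form.

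**Unconditional uniqueness in Hilbert–Schmidt spaces.** With only the bound $\|\gamma^{(k)}(t)\|_{\mathcal H^s}\le M^k$, the best result I know requires $s>d/2$. It is due to Z. Chen and Liu [CL]; see also [C]. Z. Chen [C, Remark 2.5] asked whether the space-time condition is necessary for $(d-1)/2<s\le d/2$. The issue was also raised by T. Chen and Pavlović [CP2, §3].

**Smaller classes.** Erdős, Schlein and Yau [ESY] proved uniqueness for $d=3$ under the trace bound $\sup_t\operatorname{Tr}|S^{(k)}\gamma^{(k)}|\le M^k$. Later unconditional results use the quantum de Finetti theorem, and so concern mixtures of factorized states [CHPS, HTX, ALR, CHS]. For such mixtures, Hong, Taliaferro and Xie [HTX] reach $s>1/2$ on $\mathbb R^3$. Ammari, Liard and Rouffort [ALR] reduce the problem for mixtures to uniqueness for NLS, and also give a non-uniqueness example for a critical hierarchy.

### 1.2. New results

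Let $\operatorname{tow}(0)=1$ and $\operatorname{tow}(n+1)=e^{\operatorname{tow}(n)}$. For $d=3$ define
$$
A_k(\sigma)=\int_0^T\big\|\langle\nabla_{\mathbf x,\mathbf x'}\rangle^{-\sigma}R^{(k)}B\gamma^{(k+1)}\big\|_{L^2}\,dt\in[0,\infty].
$$

**Theorem 1.** *Let $d=3$ and $\sigma<2$. Let $\gamma$ be a solution with zero data such that*

1. *$\int_0^T\|\gamma^{(k)}\|_{\dot{\mathcal H}^1}dt\le M^k$ for some $M$ and all $k$;*
2. *for every $m\ge1$ there is $k\ge m$ with $A_k(\sigma)\le\operatorname{tow}(k-m)$.*

*Then $\gamma=0$.*

Hypothesis 2 holds if $A_k(\sigma)\le\exp\exp\cdots\exp(Ck)$, with any fixed number of exponentials. Condition (KM) gives $A_k(0)\le kC^k$, and it gives hypothesis 1 by Duhamel's formula. Thus Theorem 1 contains the theorem of [KM]. It also contains the uniqueness theorem of [ESY] (Remark 9).

**Theorem 2.** *Let $d\ge1$, $s>d/3$ and $s\ge(d-1)/2$. A solution with zero data vanishes if $\int_0^T\|\gamma^{(k)}\|_{\mathcal H^s}dt\le M^k$ for some $M$ and all $k$.*

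Call a kernel *bosonic* if it is symmetric in $\mathbf x$ and in $\mathbf x'$ separately.

**Theorem 3.** *Let $d\ge1$, and let $(\varepsilon_k)$ be any positive sequence. There is a nonzero classical solution of (1), with Hermitian bosonic kernels $\gamma^{(k)}\in C_c^\infty((0,T)\times\mathbb R^{2dk})$, such that*
$$
\sup_t\big(\|\gamma^{(k)}\|_{\mathcal H^{d/3}}+\|\partial_t\gamma^{(k)}\|_{\mathcal H^{d/3}}\big)\le\varepsilon_k.\tag{2}
$$
*If $d=3$ and $\varepsilon_k\equiv1$, it can be chosen so that, for some $m$ and all $k$,*
$$
A_k(2)\le T,\qquad A_k(0)\le\operatorname{tow}(k+m).\tag{3}
$$

Since (1) is linear, these theorems have the following consequences.

* Theorem 1 fails for $\sigma=2$. It also fails for towers of height $k+O(1)$, even when $\sigma=0$. In particular, (KM) cannot be replaced by the energy bound alone.
* For $d\le3$, unconditional uniqueness in $\mathcal H^s$ holds **if and only if $s>d/3$**. On $\mathbb R^3$ this lowers the threshold from $3/2$ to the optimal value $1$.
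* The question in [C], posed for $d\ge2$, is answered in its whole range. The space-time condition is unnecessary unless $d=2$ and $1/2<s\le2/3$, where it cannot be dropped.

The solutions in Theorem 3 are not positive operators. They show that the low-regularity results for mixtures do not extend to the class of [KM]. The range $d/3<s<(d-1)/2$ for $d\ge4$ is not decided here.

### 1.3. The notion of solution

Fix a nonnegative mollifier in $C_c^\infty(\mathbb R^d)$, and let $J_\delta$ mollify every spatial variable at scale $\delta$. A sequence $\gamma^{(k)}$ in $L^1_t\mathcal H^s$ or $L^1_t\dot{\mathcal H}^1$ is a *solution with zero data* if, for every $\varphi\in C_c^\infty([0,T)\times\mathbb R^{2dk})$,
$$
\iint\gamma^{(k)}(-i\partial_t+\Delta_{\mathbf x}-\Delta_{\mathbf x'})\varphi=\lambda\lim_{\delta\to0}\iint\varphi\,BJ_\delta\gamma^{(k+1)}.\tag{4}
$$
The limit defines $B\gamma^{(k+1)}$. We set $A_k(\sigma)=\infty$ if this functional is not represented by an element of the corresponding $L^1_t$ space.

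This definition includes classical solutions. It includes mild solutions whenever $B$ is continuous into distributions, as in Theorem 2 and in [ESY]. It also includes the solutions of [KM]: there $J_\delta\mathcal L\gamma^{(k+1)}\to\mathcal L\gamma^{(k+1)}$ in $L^1_t\dot{\mathcal H}^1$, so the collapsing estimate of [KM] gives $BJ_\delta\gamma^{(k+1)}\to B\gamma^{(k+1)}$.

## 2. Estimates for the dual hierarchy

We treat two settings together:

* **(H)** $d=3$, $s=1$, $w(\xi)=|\xi|$;
* **(I)** $s>0$, $s\ge(d-1)/2$, $w(\xi)=\langle\xi\rangle^s$.

Fix $0<\alpha<s$. In Sections 2 and 3, implicit constants never depend on $j$ or $k$.

Write $\mathbf p=(p_1,\dots,p_k)$ with $p_j=(\xi_j,\xi_j')$, and put $\omega(\mathbf p)=\sum_j(|\xi_j|^2-|\xi'_j|^2)$. Let $K_k^r$ be the Hilbert space with norm
$$
\|g\|_r=\Big\|\frac{\langle\mathbf p\rangle^rg(\mathbf p)}{\prod_jw(\xi_j)w(\xi_j')}\Big\|_{L^2(\mathbb R^{2dk})}.
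$$
It contains the Schwartz space as a dense subspace.

Let $\pi_j^\pm:\mathbb R^{2d(k+1)}\to\mathbb R^{2dk}$ replace the adjacent entries $p_j,p_{j+1}$ by the single entry
$$
(\xi_j+\xi_{j+1}-\xi'_{j+1},\ \xi_j')\quad\text{for }+,\qquad(\xi_j,\ \xi_j'+\xi'_{j+1}-\xi_{j+1})\quad\text{for }-.
$$
Define
$$
V_j^\pm(t)g(\mathbf p)=e^{it(\omega(\pi_j^\pm\mathbf p)-\omega(\mathbf p))}g(\pi_j^\pm\mathbf p),\qquad V_j=-i\lambda(2\pi)^{-d}(V_j^+-V_j^-).
$$

Given $\xi,\eta_1,\eta_2\in\mathbb R^d$, put $\eta_3=\eta_1+\eta_2-\xi$ and
$$
\Omega=|\eta_1|^2+|\eta_2|^2-|\eta_3|^2-|\xi|^2=-2(\eta_1-\xi)\cdot(\eta_2-\xi).
$$
The first lemma is a continuum version of the usual three-frequency counting bound; compare [DNY].

**Lemma 4.** *Let $N_1,N_2,N_3>0$ have increasing rearrangement $N_{\min},N_{\rm med},N_{\max}$. Let $\mathsf m$ be the measure of the set of $(\eta_1,\eta_2)$ with $|\Omega-\tau|\le1$ and $|\eta_i|\le N_i$ for $i=1,2,3$. Uniformly in $\tau$ and $\xi$,*
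$$
\mathsf m\lesssim(N_{\min}N_{\rm med})^{d-1}\min(1,N_{\min}/|\xi|)^{1/2}\qquad(d\ge2).
$$
*If $d=1$ and $N_{\min}\ge1$, then $\mathsf m\lesssim\log(2N_{\rm med})$.*

*Proof.* By symmetry assume $N_1\le N_2$. Put $N'=\min(N_2,N_3)$, so that $N_1N'=N_{\min}N_{\rm med}$. For fixed $\eta_1$, the variable $\eta_2$ lies in a ball of radius $N'$ and in a slab of width $|\eta_1-\xi|^{-1}$. Hence
$$
\mathsf m\lesssim (N')^{d-1}\int_{|\eta_1|\le N_1}\min(N',|\eta_1-\xi|^{-1})\,d\eta_1.
$$
This proves the case $d=1$. For $d\ge2$ it gives
$$
\mathsf m\lesssim(N_{\min}N_{\rm med})^{d-1}\min(1,N_1/|\xi|),\tag{5}
$$
which suffices if $N_1=N_{\min}$.

Otherwise $N_3<N_1\le N_2$. Fix $\eta_3$. Then $\Omega=2r^2+\text{const}$, where $r=|\eta_1-(\xi+\eta_3)/2|$. A sphere of radius $r$ meets a ball of radius $N_1$ in area $\lesssim\min(r,N_1)^{d-1}\le rN_1^{d-2}$. Integrating in $r$ and then in $\eta_3$,
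$$
\mathsf m\lesssim N_3^dN_1^{d-2}=(N_{\min}N_{\rm med})^{d-1}N_{\min}/N_1.
$$
Take the geometric mean of this bound and (5). ∎

Part (a) of the next lemma is the dual form of the collapsing estimate of [KM], strengthened to carry the extra weight $\langle\mathbf p\rangle^\alpha$.

**Lemma 5.**

(a) *There is $C_0$, independent of $j$ and $k$, such that for all intervals $I\subset[0,T]$,*
$$
\Big\|\int_IV_j(t)F(t)\,dt\Big\|_\alpha\le C_0\|F\|_{L^2(I;K_k^\alpha)}.
$$
*The integral is taken pointwise in $\mathbf p$.*

(b) *In setting (H), $\|\mathbf 1_{\langle\mathbf p\rangle<N}V_j(t)g\|_0\lesssim\sqrt{\log N}\,\|g\|_1$ for $N\ge2$.*

(c) *In setting (I) with $d/3<s<d/2$, $\|V_j(t)g\|_0\lesssim\|g\|_{d-2s}$.*

*Proof.* We treat $V_j^+$; for $V_j^-$, exchange primed and unprimed variables. Put $(\eta_1,\eta_2,\eta_3)=(\xi_j,\xi_{j+1},\xi_{j+1}')$ and $\mathbf q=\pi_j^+\mathbf p$. Then $\xi=\eta_1+\eta_2-\eta_3$ is a component of $\mathbf q$.

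The change of variables $\mathbf p\mapsto(\mathbf q,\eta_1,\eta_2)$ preserves measure, and $V_j^+(t)g=e^{-it\Omega}g(\mathbf q)$. Set
$$
\rho=1+\frac{|\eta_1|^2+|\eta_2|^2+|\eta_3|^2}{\langle\xi\rangle^2},\qquad d\mu_\xi=\frac{w(\xi)^2\,d\eta_1d\eta_2}{w(\eta_1)^2w(\eta_2)^2w(\eta_3)^2}.
$$
Note that $\langle\mathbf p\rangle^2\le\rho\,\langle\mathbf q\rangle^2$.

(a) We claim that
$$
\sup_{\tau,\ \xi\ne0}\int_{|\Omega-\tau|\le1}\rho^\alpha\,d\mu_\xi<\infty.\tag{6}
$$
In (H), put $N_0=|\xi|$ and decompose into regions $|\eta_i|\sim N_i\in2^{\mathbb Z}$. In (I), put $N_0=\langle\xi\rangle$ and decompose into dyadic regions $\langle\eta_i\rangle\sim N_i\ge1$. On a nonempty region, $N_{\max}\gtrsim N_0$ and $\rho\lesssim(N_{\max}/N_0)^2$. Its contribution is therefore at most a constant times
$$
(N_0/N_{\max})^{2s-2\alpha}(N_{\min}N_{\rm med})^{-2s}\,\mathsf m.
$$
For $d=1$ this is summable by Lemma 4. For $d\ge2$ it is
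$$
\lesssim(N_0/N_{\max})^{2s-2\alpha}\min(1,N_{\min}/N_0)^{1/2}.
$$
The sum of the last factor over $N_{\min}\le N_{\rm med}\le N_{\max}$ is $O(\log^2(2+N_{\max}/N_0))$. The sum over $N_{\max}\gtrsim N_0$ then converges because $\alpha<s$. This proves (6).

For fixed $\mathbf q$ let $h(\tau)=\int_Ie^{-it\tau}F(t,\mathbf q)\,dt$. By (6), the one-dimensional Sobolev inequality and Plancherel's theorem,
$$
\int|h(\Omega)|^2\rho^\alpha d\mu_\xi\lesssim\sum_{n\in\mathbb Z}\sup_{[n,n+1]}|h|^2\lesssim\|h\|_{H^1(\mathbb R)}^2\lesssim(1+T^2)\int_I|F(t,\mathbf q)|^2dt.
$$
Integrating in $\mathbf q$ against the weight of $K_k^\alpha$ gives (a).

(b) In $\mathbb R^3$ we have $|\cdot|^{-2}*|\cdot|^{-2}=c|\cdot|^{-1}$. Hence
$$
\mu_\xi\{|\eta_1|\le N\}=c|\xi|^2\int_{|\eta_1|\le N}\frac{d\eta_1}{|\eta_1|^2|\eta_1-\xi|}\lesssim|\xi|^2\log\Big(2+\frac N{|\xi|}\Big)\lesssim\langle\xi\rangle^2\log N.
$$

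(c) If $a,b<d<a+b$, then $\langle\cdot\rangle^{-a}*\langle\cdot\rangle^{-b}\lesssim\langle\cdot\rangle^{d-a-b}$. Apply this with $(a,b)=(2s,2s)$ and then with $(4s-d,2s)$. It gives $\mu_\xi(\mathbb R^{2d})\lesssim\langle\xi\rangle^{2d-4s}$. ∎

Let $X_k^r$ be the space of $G\in C([0,T];K_k^r)$ with $G(T)=0$, under the supremum norm. Let $Y_k\subset X_k^\alpha$ consist of those $G$ with
$$
\|G\|_Y=\sup_{t\ne t'}\frac{\|G(t)-G(t')\|_\alpha}{|t-t'|^{1/2}}<\infty.
$$
Define $\mathcal TG(t)=\sum_{j=1}^k\int_t^TV_j(\tau)G(\tau)\,d\tau$. By Lemma 5(a), $\mathcal T$ maps $X^\alpha_k$ to $Y_{k+1}$, with
$$
\|\mathcal TG\|_Y\le C_0k\|G\|_{X^\alpha}.\tag{7}
$$
Iterating (7) loses a factorial. We remove it by the regrouping of [ESY, KM], written here in dual form.

**Lemma 6.** *Let $G\in X_k^\alpha$ be bounded and continuous in $(t,\mathbf p)$, and vanish for $t\ge t_1$. Then $\mathcal T^nG$ vanishes for $t\ge t_1$, and for $t\le t_1$,*
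$$
\|\mathcal T^nG(t)\|_\alpha\le2^k\big(4C_0\sqrt{t_1-t}\big)^n\|G\|_{X^\alpha}.
$$

*Proof.* Pointwise in $\mathbf p$,
$$
\mathcal T^nG(t)=\sum_{j_1,\dots,j_n}\int_{t<\tau_n<\dots<\tau_1<t_1}V_{j_n}(\tau_n)\cdots V_{j_1}(\tau_1)G(\tau_1)\,d\boldsymbol\tau,
$$
where $1\le j_m\le k+m-1$.

Start with $k$ ordered roots, and at step $m$ split the $j_m$-th leaf into two adjacent leaves. This identifies the sequences $(j_m)$ bijectively with the following pairs: a planar binary forest with $k$ roots and $n$ internal vertices, and an ordering of its internal vertices in which ancestors come first.

Attach the time $\tau_m$ to the vertex split at step $m$. The definition of $V_j$ gives
$$
V_i(\tau')V_j(\tau)=V_{j+1}(\tau)V_i(\tau')\qquad(i<j).
$$
That is, splittings of different leaves commute. So the operator product depends only on the forest and on the times attached to its vertices.

For each forest fix one ordering, with sequence $(i_m)$, and use it to label the times. The orderings of this forest correspond to disjoint simplices in $[t,t_1]^n$. If $D$ is their union, their total contribution is
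$$
\int_{[t,t_1]^n}V_{i_n}(\tau_n)\cdots V_{i_1}(\tau_1)\Big[\mathbf 1_D(\boldsymbol\tau)\,G(\max_m\tau_m)\Big]d\boldsymbol\tau.
$$
Apply Lemma 5(a) in $\tau_n$, then in $\tau_{n-1}$, and so on. The norm of this contribution is at most
$$
C_0^n\|\mathbf 1_DG(\max_m\tau_m)\|_{L^2([t,t_1]^n;K_k^\alpha)}\le C_0^n(t_1-t)^{n/2}\|G\|_{X^\alpha}.
$$
A forest is determined by listing its $k+2n$ vertices in depth-first order and marking each as internal or a leaf. So there are at most $2^{k+2n}$ forests. ∎

## 3. Uniqueness

Let $\gamma$ be a solution with zero data and $\int_0^T\|\gamma^{(k)}\|\,dt\le M^k$, where $M\ge1$. The norm is $\dot{\mathcal H}^1$ in (H) and $\mathcal H^s$ in (I). Fix $\sigma\in[\alpha,2\alpha)$ and put $\theta=\alpha-\sigma/2>0$.

Use the unitary Fourier transform with phase $e^{-i\boldsymbol\xi\cdot\mathbf x+i\boldsymbol\xi'\cdot\mathbf x'}$. Put $u_k=e^{it\omega}\widehat{\gamma^{(k)}}$ and $\langle g,u\rangle=\int gu\,d\mathbf p$, so that
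$$
|\langle g,u_k(t)\rangle|\le\|g\|_0\|\gamma^{(k)}(t)\|.
$$
Let $\mathcal D_k$ consist of the functions $G(t,\mathbf p)=e^{-it\omega}\hat\varphi(t,-\mathbf p)$, with $\varphi$ as in (4). On $\mathcal D_k$ define
$$
\ell_k(G)=-\int_0^T\langle\partial_tG,u_k\rangle\,dt.\tag{8}
$$
In the $j$-th term of (4), use symmetry to move particle $k+1$ to position $j+1$. Then (4) becomes
$$
\ell_k(G)=\lim_{\delta\to0}\sum_{j=1}^k\int_0^T\langle m_\delta V_j(t)G(t),u_{k+1}(t)\rangle\,dt.\tag{9}
$$
Here the symbol $m_\delta$ of $J_\delta$ is a Schwartz function, $|m_\delta|\le1$, and $m_\delta\to1$ locally uniformly.

Let $a_k\in[0,\infty]$ be the norm of $\ell_k$ with respect to $X_k^\sigma$. In setting (H), (4) gives $a_k\le A_k(\sigma)$.

The space $\mathcal D_k$ is dense in each $X_k^r$. So if $a_k<\infty$, then $\ell_k$ extends to $X_k^\sigma$. Formula (8) remains valid for $G\in X_k^\sigma\cap C^1([0,T];K_k^\sigma)$. To see this, approximate $\partial_tG$ boundedly and pointwise on $[0,T)$ by finite sums $\sum h_i(t)g_i$, with $h_i\in C_c^\infty([0,T))$ and $g_i$ Schwartz. Then integrate from $T$, and cut off the corresponding $\varphi$ at spatial infinity.

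For $N=2,4,8,\dots$, let $P_N$ be multiplication by the indicator of $\{N/2\le\langle\mathbf p\rangle<N\}$.

**Lemma 7.**

(a) *If $a_k<\infty$ and $G\in Y_k$, then $|\ell_k(P_NG)|\lesssim N^{-\theta}(M^k+a_k)\|G\|_Y$.*

(b) *If $a_{k+1}<\infty$ and $G\in\mathcal D_k$, then $\ell_k(G)=\sum_N\ell_{k+1}(P_N\mathcal TG)$.*

*Proof.* (a) Normalize $\|G\|_Y=1$ and extend $G$ by zero for $t>T$. Put $G_h(t)=h^{-1}\int_t^{t+h}G$. Then
$$
G_h(T)=0,\qquad\|G-G_h\|_{X^\alpha}\le h^{1/2},\qquad\sup_t\|\partial_tG_h\|_\alpha\le h^{-1/2}.
$$
Use the definition of $a_k$ for $P_N(G-G_h)$, and (8) for $P_NG_h$. This gives
$$
|\ell_k(P_NG)|\lesssim a_kN^{\sigma-\alpha}h^{1/2}+M^kN^{-\alpha}h^{-1/2}.
$$
Take $h=N^{-\sigma}$.

(b) The function $V_j(t)G(t)$ is bounded and continuous in $(t,\mathbf p)$, so $m_\delta\mathcal TG\in C^1([0,T];K^\sigma_{k+1})$. By (8) and (9),
$$
\ell_k(G)=\lim_{\delta\to0}\ell_{k+1}(m_\delta\mathcal TG)=\lim_{\delta\to0}\sum_N\ell_{k+1}(P_Nm_\delta\mathcal TG).
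$$
For each $N$ we have $P_Nm_\delta\mathcal TG\to P_N\mathcal TG$ in $X^\sigma_{k+1}$. By (a) and (7), the terms are $O(N^{-\theta})$ uniformly in $\delta$. Dominated convergence finishes the proof. ∎

**Proposition 8.** *If $a_k\le E^k$ for some $E$ and all $k$, then $\gamma=0$.*

*Proof.* By Lemma 7 and (7), each $\ell_k$ extends to $X_k^\alpha$ with norm at most $E_1^k$, for some $E_1$. For $H\in X_{k+1}^\alpha$, the series $\sum_NP_NH$ converges to $H$ in that space. So Lemma 7(b) and density give
$$
\ell_k=\ell_{k+1}\circ\mathcal T\quad\text{on }X_k^\alpha.
$$

Suppose that all $u_k$ vanish a.e. on $[0,t_0]$; this is vacuous for $t_0=0$. By (8) and approximation, $\ell_k$ annihilates every function that vanishes on $[t_0,T]$. Replacing $H(t)$ by $H(\max(t,t_0))$, we obtain
$$
|\ell_k(H)|\le E_1^k\sup_{t\ge t_0}\|H(t)\|_\alpha\qquad(H\in X_k^\alpha).
$$
Put $t_1=\min\{T,\ t_0+(8C_0E_1)^{-2}\}$. Let $G(t)=g\int_t^Th$, with $g$ Schwartz and $h\in C_c^\infty(0,t_1)$. By Lemma 6,
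$$
\Big|\int h(t)\langle g,u_k(t)\rangle\,dt\Big|=|\ell_{k+n}(\mathcal T^nG)|\le(2E_1)^k\,2^{-n}\|G\|_{X^\alpha}.
$$
Letting $n\to\infty$ shows that all $u_k$ vanish a.e. on $[0,t_1]$. Finitely many such steps reach $T$. ∎

**Proof of Theorem 2.** Decreasing $s$ if necessary, assume $s<d/2$. Work in setting (I) with $\alpha=\sigma=d-2s$. The condition $\alpha<s$ is exactly $s>d/3$. By (9) and Lemma 5(c), $a_k\lesssim kM^{k+1}$. Apply Proposition 8. ∎

**Proof of Theorem 1.** Increasing $\sigma$ decreases $A_k(\sigma)$, so assume $1\le\sigma<2$. Work in setting (H) with $\sigma/2<\alpha<1$.

Suppose $a_{k+1}<\infty$, and split the series in Lemma 7(b) at a dyadic number $N$. Estimate the sum of the low-frequency terms by (8) and Lemma 5(b). Estimate the remaining terms by Lemma 7(a) and (7). This gives
$$
a_k\lesssim kM^{k+1}\sqrt{\log N}+kN^{-\theta}(M^{k+1}+a_{k+1}).
$$
Take the least dyadic $N$ with $N^\theta\ge e+a_{k+1}$. Then, for some $D\ge2$ independent of $k$,
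$$
a_k\le D^k\sqrt{\log(e+a_{k+1})}.\tag{10}
$$
This also holds trivially when $a_{k+1}=\infty$.

Put $E=2D^2$. If $a_k>E^k$, then (10) gives $\log(e+a_{k+1})\ge2a_k$. Therefore
$$
a_{k+1}\ge e^{a_k}>E^{k+1}.
$$
So if $a_m>E^m$ for some $m$, induction gives $A_k(\sigma)\ge a_k>\operatorname{tow}(k-m)$ for all $k\ge m$. This contradicts hypothesis 2. Hence $a_k\le E^k$ for all $k$, and Proposition 8 applies. ∎

**Remark 9 (the trace class).** Let $d=3$ and $\sup_t\operatorname{Tr}|S^{(k)}\gamma^{(k)}|\le M^k$. Hypothesis 1 of Theorem 1 is immediate. We claim that $A_k(1)\lesssim kM^{k+1}$, which gives hypothesis 2.

By the singular value decomposition, it suffices to consider kernels $\Psi\otimes\overline\Phi$, where $\Psi,\Phi$ are unit vectors in $(H^1)^{\otimes(k+1)}$. The factor $\langle\nabla\rangle^{-1}$ absorbs the derivative in the contracted variable. Regard the uncontracted variables as Hilbert-space values. The required bound is then
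$$
\|\Psi(x,x)\otimes\overline{\Phi(x)}\|_{L^2_x}\le\|\Psi(x,x)\|_{L^3_x}\|\Phi\|_{L^6_x}\lesssim1.
$$
The last step uses $\dot H^1\subset L^6$, $\dot H^{1/2}\subset L^3$, and the diagonal restriction $\dot H^1\otimes\dot H^1\to\dot H^{1/2}$. That restriction is bounded by Cauchy–Schwarz and $|\cdot|^{-2}*|\cdot|^{-2}=c|\cdot|^{-1}$.

## 4. Non-uniqueness

We solve (1) upwards, choosing $\gamma^{(k+1)}$ so that $B\gamma^{(k+1)}=\lambda\mathcal L\gamma^{(k)}$. We first construct an exact right inverse of $B$. We then make its output small by a logarithmic cutoff, the classical device for sets of zero capacity. Producing a prescribed forcing from small high-frequency terms is in the spirit of Christ's construction for NLS [Ch].

Fix a radial function $\zeta:\mathbb R^d\to[0,1]$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Fix $\kappa:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Choose both in the Gevrey class of order 2, so that their $C^m$ norms are at most $C^{m+1}m!^2$. The $C^m$ norm is the largest supremum of a derivative of order at most $m$, including time derivatives.

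In this section $C_{k,m}$ denotes any constant bounded by $\exp(Ck^3(m+1)^2)$, and $C_k=C_{k,0}$. The size of these constants matters only for the tower bound in (3). It is controlled by two counts. An $m$-th derivative of a product of $p$ factors has $p^m$ terms. An $m$-th derivative of $F\circ g$, with $g$ scalar, has at most $m^m$ terms.

For a function $\varrho$ on $\mathbb R^d$ and any number of particles, put
$$
Q[\varrho]=\sum_j\big(\varrho(x_j)-\varrho(x_j')\big),\qquad Q_0=Q[\zeta^2].
$$
Setting $x_{k+1}=x_{k+1}'$ turns the $(k+1)$-particle function $Q[\varrho]$ into the $k$-particle one.

Let $\mathcal C_k$ be the space of smooth bosonic kernels supported in
$$
[T/3,2T/3]\times\{\,Q_0\ge2^{-k},\ \ |x_j|,|x_j'|\le2^k\text{ for all }j\,\}.
$$
The operator $\mathcal L$ preserves $\mathcal C_k$.

**Lemma 10 (right inverse).** *There is a linear map $\mathcal E:\mathcal C_k\to\mathcal C_{k+1}$ with $B\mathcal Ef=f$ and*
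$$
\|\mathcal Ef\|_{C^m}\le C_{k,m}\|f\|_{C^{m+2dk+2}}.
$$

*Proof.* Put $\beta=2^{-k-6}k^{-2}$ and $\zeta_k=\zeta(2^{-k}\,\cdot)$. For $\mathbf p\in\mathbb R^{2dk}$ and signs $r=(r_j,r_j')_{j\le k}\in\{\pm1\}^{2k}$, define
$$
\phi(x)=\zeta(x)+\beta\zeta_k(x)\sum_{j=1}^kr_je^{i\xi_j\cdot x},\qquad\psi(x)=\zeta(x)+\beta\zeta_k(x)\sum_{j=1}^kr_j'e^{-i\xi_j'\cdot x}.
$$
Then $|\phi\psi-\zeta^2|\le3k\beta$. So with $k+1$ particles,
$$
|Q[\phi\psi]-Q_0|\le12k^2\beta<2^{-k-2}.
$$
Hence $|Q[\phi\psi]|\ge2^{-k-2}$ on the support of $\kappa(2^kQ_0)$. The function
$$
v_{\mathbf p,r}=\frac{\kappa(2^kQ_0)}{Q[\phi\psi]}\prod_{j=1}^{k+1}\phi(x_j)\psi(x_j'),
$$
extended by zero off that support, is therefore smooth and bosonic. It has the spatial support required for $\mathcal C_{k+1}$, and $\|v_{\mathbf p,r}\|_{C^m}\le C_{k,m}\langle\mathbf p\rangle^m$.

Set $x_{k+1}=x'_{k+1}=y$. The fraction becomes its $k$-particle version, which does not depend on $y$. The last factor of the product becomes $(\phi\psi)(y)$. Summing over $y=x_j$ and subtracting the sum over $y=x_j'$ cancels the denominator:
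$$
Bv_{\mathbf p,r}=\kappa(2^kQ_0)\prod_{j=1}^k\phi(x_j)\psi(x_j').\tag{11}
$$

Multiply (11) by $\prod_jr_jr_j'$ and take the average $\mathbb E_r$ over all signs. In the expansion of the right side of (11), only the terms containing every sign exactly once survive. The result is
$$
\beta^{2k}\kappa(2^kQ_0)\prod_{j=1}^k\zeta_k(x_j)\zeta_k(x_j')\sum_{\pi,\pi'\in S_k}e^{i\sum_j(\xi_{\pi(j)}\cdot x_j-\xi'_{\pi'(j)}\cdot x_j')}.
$$
Define
$$
\mathcal Ef(t)=\frac{(2\pi)^{-dk}}{\beta^{2k}(k!)^2}\int\hat f(t,\mathbf p)\,\mathbb E_r\Big[v_{\mathbf p,r}\prod_{j=1}^kr_jr_j'\Big]\,d\mathbf p.
$$
The kernel $f$ is bosonic, and all the cutoffs equal $1$ on its support. So Fourier inversion gives $B\mathcal Ef=f$.

For the norm bound, integrate by parts in $\hat f$, using that the spatial support of $f$ has volume at most $C_k$. For $0\le l\le m$ this gives
$$
\int\langle\mathbf p\rangle^{m-l}|\partial_t^l\hat f|\,d\mathbf p\le C_{k,m}\|f\|_{C^{m+2dk+2}}.
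$$
Combine this with the bound on $v_{\mathbf p,r}$. ∎

Write $z=(z_1,\dots,z_n)$, with $n=2k+2$, for all the spatial variables of a $(k+1)$-particle kernel. For a three-element subset $\tau=\{a,b,c\}$ of $\{1,\dots,n\}$, put
$$
\chi_\tau(z)=\zeta(z_a-z_b)\,\zeta(z_b-z_c)\,\zeta(z_a-z_c).
$$
Define
$$
\Theta=1-\prod_\tau(1-\chi_\tau),\qquad\Theta_L(z)=\frac1L\sum_{l=1}^L\Theta(2^lz).
$$
The function $\Theta_L$ is symmetric, and it equals $1$ whenever three of the points coincide. So multiplication by $\Theta_L$ preserves $\mathcal C_{k+1}$, and
$$
B(\Theta_Lv)=Bv.\tag{12}
$$
Moreover, $\|\Theta_L\|_{C^m}\le C_{k,m}2^{Lm}$.

**Lemma 11.** *For $v\in\mathcal C_{k+1}$,*
$$
\sup_t\|\Theta_Lv\|_{\mathcal H^{d/3}}\le C_kL^{-1/2}\|v\|_{C^{dn}}.
$$

*Proof.* Put $s=d/3$, fix $t$, and normalize $\|v\|_{C^{dn}}=1$. Expand $\Theta$ as a signed sum of at most $2^{n^3}$ products $\chi_{\mathcal A}=\prod_{\tau\in\mathcal A}\chi_\tau$, where $\mathcal A$ is a nonempty family of triples. Fix $\mathcal A$ and put $f_l=v\,\chi_{\mathcal A}(2^l\,\cdot)$.

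Suppose the triples in $\mathcal A$ cover $j$ indices and form $c$ connected components. Each component has at least three indices, so $c\le j/3$. On the support of $f_l$, points in the same component lie within $2n2^{-l}$ of each other. Hence
$$
|\operatorname{supp}f_l|\le C_k2^{-ld(j-c)}\le C_k2^{-2ljs}.
$$
The $\mathcal H^d$ norm involves at most $d$ derivatives in each $z_i$, and $\chi_{\mathcal A}$ depends on only $j$ of the $z_i$. Therefore
$$
\|f_l\|_{L^2}\le C_k2^{-ljs},\qquad\|f_l\|_{\mathcal H^d}\le C_k2^{ljd-ljs}=C_k2^{2ljs}.
$$
Hölder's inequality in frequency gives
$$
\|f_l\|_{\mathcal H^{2s}}\le\|f_l\|_{L^2}^{1/3}\|f_l\|_{\mathcal H^d}^{2/3}\le C_k2^{ljs}.
$$
Since $js\ge1$, it follows that for $l\le l'$,
$$
|(f_l,f_{l'})_{\mathcal H^s}|\le\|f_l\|_{\mathcal H^{2s}}\|f_{l'}\|_{L^2}\le C_k2^{-(l'-l)}.
$$
Thus $\|\sum_{l\le L}f_l\|_{\mathcal H^s}\le C_k\sqrt L$. Divide by $L$ and sum over $\mathcal A$. ∎

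**Proof of Theorem 3.**

*Construction.* The support region for $\mathcal C_1$ has nonempty interior. Choose a nonzero $f_1\in\mathcal C_1$ of Gevrey order 2, small enough to satisfy (2) with $\varepsilon_1/2$. Given $f_k\in\mathcal C_k$, set
$$
v_k=\lambda\,\mathcal E\mathcal Lf_k,\qquad f_{k+1}=\Theta_{L_k}v_k.
$$
Apply Lemma 11 to $v_k$ and $\partial_tv_k$, and choose $L_k$ so that $f_{k+1}$ satisfies (2) with $\varepsilon_{k+1}/2$. By Lemma 10 and (12), $\lambda Bf_{k+1}=\mathcal Lf_k$ pointwise.

Let $f^*(\mathbf x;\mathbf x')=\overline{f(\mathbf x';\mathbf x)}$. Then $(\mathcal Lf)^*=-\mathcal Lf^*$ and $(Bf)^*=-Bf^*$. So $\gamma^{(k)}=f_k+f_k^*$ is a Hermitian bosonic solution satisfying (2). It is nonzero, because $f_1$ is supported in $\{Q_0>0\}$ and $f_1^*$ in $\{Q_0<0\}$.

*The bounds (3).* Let $d=3$ and $\varepsilon_k\equiv1$. Since $|\omega|\le\langle\mathbf p\rangle^2$, the equation and (2) give $A_k(2)\le T$.

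To prove the tower bound, put
$$
\nu_k=\sup_{m\ge0}\frac{\log(e+\|f_k\|_{C^m})}{(m+1)^2}\ \ge1.
$$
The Gevrey bound gives $\nu_1<\infty$. By Lemma 10,
$$
\|v_k\|_{C^m}\le\exp\big(Ck^3(m+1)^2\nu_k\big).
$$
Using this with $m=dn+1$ in Lemma 11, we may take $L_k\le\exp(Ck^5\nu_k)$. The Leibniz rule then gives
$$
\nu_{k+1}\le Ck^3\nu_k+L_k\le\exp(C'k^5\nu_k).
$$
Put $y_k=\max(2C',20)\,k^5\nu_k$. Since $y_k\ge20$,
$$
y_{k+1}\le32\,y_ke^{y_k/2}\le e^{y_k}.
$$
Hence $y_k\le\operatorname{tow}(k+m_0)$ for some $m_0$. Finally, the support bounds give
$$
A_k(0)\le C_k\|f_{k+1}\|_{C^{2k}}\le\exp(Cy_{k+1})\le\operatorname{tow}(k+m)
$$
for a suitable $m$ independent of $k$. ∎
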